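\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\I}{\mathscr{I}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rank}{rank}

\title[Johnson classes and the Fricke--Macbeath curve]{Pushing forward Johnson classes, and a short proof that the Fricke--Macbeath curve has torsion Ceresa class}
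\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C$ be the Fricke--Macbeath curve over a field of characteristic zero. Bisogno, Li, Litt, and Srinivasan showed that $C$ and its quotient by an involution have torsion Johnson and Ceresa classes, and that this quotient is non-hyperelliptic of genus $3$. We deduce their theorem from an explicit coboundary and a count of fixed points. The proof does not use Faltings's semisimplicity theorem, a comparison between the two classes, a character table, or equations for the curves.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $K$ be a field of characteristic zero, $\ell$ a prime, and $X$ a curve of genus $g\geq 3$ over $K$. All curves in this paper are smooth, projective, and geometrically connected. A point $x\in X(K)$ determines a copy $X_x=\{[P-x]\}$ of $X$ inside $\Jac(X)$, and with it the Ceresa cycle $X_x-[-1]_*X_x$. This cycle is always homologous to zero, but Giuseppe Ceresa \cite{Ceresa} proved that for a very general complex curve it is not algebraically equivalent to zero.

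From the $\ell$-adic Abel--Jacobi image of this cycle, Richard Hain and Makoto Matsumoto \cite{HM} extracted a Galois cohomology class $\nu(X)$ which does not involve $x$. Dean Bisogno, Wanlin Li, Daniel Litt, and Padmavathi Srinivasan \cite{BLLS} built a second class, the Johnson class $J(X)$, out of the pro-$\ell$ fundamental group. Both classes are torsion when $X$ is hyperelliptic, and the main theorem of \cite{BLLS} shows that the converse fails.

We give a short proof of that theorem. Its first ingredient is that a map $X\to Y$ of degree $d$ carries $J(X)$ to $d\,J(Y)$, by a coboundary which can be written in one line. This single formula handles both automorphisms and quotients. The second ingredient is that, on the curve in question, automorphisms of order $2$, $3$, $7$ have $4$, $6$, $2$ fixed points and the other non-trivial ones have none.

\begin{thm}[{\cite[Theorem 1.1]{BLLS}; Propositions \ref{prop:FM} and \ref{prop:quotient} below}]\label{thm:main}
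Suppose that $K$ is any field of characteristic zero and that $C/K$ is a curve of genus $7$ with $\Aut(C_{\bar K})\cong\PSL_2(8)$. Then $J(C)$ and $\nu(C)$ are torsion.

For every involution $\iota$ of $C$, the curve $C/\iota$ has genus $3$ and is not hyperelliptic, and $J(C/\iota)$ and $\nu(C/\iota)$ are torsion.
\end{thm}

\begin{remark}
We dispense with four inputs to the proof in \cite{BLLS}.
\begin{enumerate}
\item There, torsion passes from $C$ to $C/\iota$ by Faltings's semisimplicity theorem and a study of unipotent radicals of $\ell$-adic monodromy groups. We use the identity \eqref{eq:coboundary}, which is integral and needs no finiteness assumption on $K$.
\item There, the statements about $\nu$ follow from a comparison with $J$, which rests on the $\ell$-adic Harris--Pulte theorem of \cite{HM}. We treat each class from its definition.
\item There, the action of $\PSL_2(8)$ on cohomology is identified using Hodge theory and the character table. We need only traces, and these are read off from fixed points.
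\item There, $C/\iota$ is seen to be non-hyperelliptic from a plane quartic model computed by Jaap Top and Carlo Verschoor \cite{TV}. We show instead that hyperellipticity would embed $(\Z/2)^3$ in $\Aut(\PP^1)$.
\end{enumerate}
\end{remark}

\begin{remark}
Congling Qiu and Wei Zhang \cite{QZ} later proved that the modified diagonal cycles of $C$ and $C/\iota$ are torsion already in the Chow group, and Jef Laga and Ari Shnidman \cite{LS} sharpened their criterion. We do not reprove these stronger results. Like the argument of Arnaud Beauville \cite{Beauville} for a different curve, they concern cycles, and they reach $J$ only by way of the comparison in (2).
\end{remark}

\subsection*{Outline of the paper}
Section \ref{sec:classes} recalls the two classes and proves the pushforward formula. In Section \ref{sec:torsion} we sum this formula over a group of automorphisms, count fixed points on $C$, and show that $C/\iota$ is not hyperelliptic.

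\subsection*{Acknowledgements}
Several ideas below are borrowed. Killing the Johnson class by a group of automorphisms without invariants is the strategy of \cite[Section 3.1]{BLLS}, and the hypothesis of Proposition \ref{prop:average} is the one in \cite{QZ}. The half of Proposition \ref{prop:push} about $\nu$ is the usual pushforward of cycles; compare \cite{Beauville} and \cite[Section 2.3]{QZ}. Finding traces on homology from branching data is classical \cite{Macbeath73}; see \cite[Section 3.1]{QZ}, and \cite{Gross} for another treatment of this curve. The $(\Z/2)^3$-cover in Section \ref{sec:quotient} goes back to Macbeath \cite{Macbeath65} and Edge \cite{Edge}; see also \cite{Hidalgo}. What we have not found elsewhere is the pushforward formula for $J$ and the proof of non-hyperellipticity.

\section{Johnson and Ceresa classes under finite maps}\label{sec:classes}

Write $\Gamma=\Gal(\bar K/K)$; its cohomology is always continuous cohomology. For a curve $X$, let $H_X$ be the $\ell$-adic Tate module of $\Jac(X)$. Curves in this section have genus at least $3$.

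\subsection{The Johnson class}
Let $\pi$ be the pro-$\ell$ fundamental group of $X_{\bar K}$ at some base point, and let $\I_X\subset\Z_\ell[[\pi]]$ be the augmentation ideal. The map $\gamma\mapsto\gamma-1$ identifies $\pi^{\mathrm{ab}}=H_X$ with $\I_X/\I_X^2$, and multiplication makes $Q_X:=\I_X^2/\I_X^3$ a quotient of $H_X\otimes H_X$. Put
\[
A_X:=\Hom(H_X,Q_X)/\ad(H_X),\qquad\text{where }\ad(u)(v)=uv-vu.
\]
Since $H_X$ is free, the projection $\I_X/\I_X^3\to H_X$ has a $\Z_\ell$-linear section $s_X$. It defines a cocycle
\[
c_X\colon\Aut(\pi)\longrightarrow\Hom(H_X,Q_X),\qquad c_X(\alpha)=\alpha\circ s_X\circ\alpha^{-1}-s_X,
\]
and changing the section changes $c_X$ by a coboundary. For $\gamma\in\pi$ and $z\in\I_X$ we have
\[
\gamma z\gamma^{-1}-z=(\gamma z-z\gamma)\gamma^{-1}\equiv(\gamma-1)z-z(\gamma-1)\pmod{\I_X^3}.
\]
So $c_X$ sends inner automorphisms into $\ad(H_X)$, and it descends to a cocycle $\Out(\pi)\to A_X$.

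\begin{defn}[{\cite[Sections 2.1 and 2.3]{BLLS}}]
The \emph{Johnson class} $J(X)\in H^1(\Gamma,A_X)$ is the class of the pullback of this cocycle along the outer action $\Gamma\to\Out(\pi)$.
\end{defn}

A path between two base points gives an isomorphism of fundamental groups which respects the outer action and is the identity on $H_X$. Thus $Q_X$, $A_X$, and $J(X)$ do not depend on the base point.

\subsection{The Ceresa class}
Poincar\'e duality identifies $H^{2g-i}_{\textup{\'et}}(\Jac(X)_{\bar K},\Z_\ell(g))$ with $\bigwedge^iH_X$, in such a way that pushforward along a homomorphism of Jacobians becomes the $i$th exterior power of the map on Tate modules. The cycle class of $X_x$ is then the polarization $q_X\in(\bigwedge^2H_X)(-1)$, and the $\ell$-adic Abel--Jacobi image of $X_x-[-1]_*X_x$ is a class $\mu(X,x)\in H^1(\Gamma,(\bigwedge^3H_X)(-1))$. Put
\[
B_X:=\bigl({\textstyle\bigwedge^3}H_X\bigr)(-1)\big/(q_X\wedge H_X).
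\]

\begin{defn}[{\cite[Sections 4 and 10]{HM}}]
The \emph{Ceresa class} $\nu(X)\in H^1(\Gamma,B_X)$ is the image of $\mu(X,x)$.
\end{defn}

Hain and Matsumoto show that $\nu(X)$ is independent of $x$, and they extend its definition to curves without a rational point. By construction, both $J$ and $\nu$ are compatible with extension of the ground field.

\subsection{The pushforward formula}
Let $f\colon X\to Y$ be a finite $K$-morphism of degree $d$. Assume that $X$ has a rational point $x$, and set $y=f(x)$. Norm and pullback of divisors give $\Gamma$-equivariant maps
\[
f_*\colon H_X\longrightarrow H_Y,\qquad f^*\colon H_Y\longrightarrow H_X,\qquad\text{with }f_*f^*=d.
\]
We use them to define $\Gamma$-equivariant maps $f_\sharp\colon A_X\to A_Y$ and $f_\sharp\colon B_X\to B_Y$.

Base the fundamental groups at $x$ and $y$. The homomorphism between them induces a map $\I_X/\I_X^3\to\I_Y/\I_Y^3$ lifting $f_*$, which we also call $f_*$. Its restriction $Q_X\to Q_Y$ is induced by $f_*\otimes f_*$, and so is independent of $x$. For $\phi\in\Hom(H_X,Q_X)$, set
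\[
f_\sharp(\phi):=f_*\circ\phi\circ f^*.
\]
From $f_*f^*=d$ we get $f_\sharp(\ad(u))=d\ad(f_*u)$, so $f_\sharp$ descends to a map $A_X\to A_Y$.

The norm $\Nm\colon\Jac(X)\to\Jac(Y)$ sends $[P-x]$ to $[f(P)-y]$. This gives an equality of cycles
\begin{equation}\label{eq:cycles}
\Nm_*X_x=d\,Y_y.
\end{equation}
Taking cycle classes, we see that $\bigwedge^2f_*$ sends $q_X$ to $d\,q_Y$. Hence $\bigwedge^3f_*$ descends to a map $f_\sharp\colon B_X\to B_Y$.

\begin{prop}\label{prop:push}
We have $f_\sharp J(X)=d\,J(Y)$ and $f_\sharp\nu(X)=d\,\nu(Y)$.
\end{prop}

\begin{proof}
As $x$ and $y$ are rational, the outer actions of $\Gamma$ lift to actions on the two fundamental groups, and $f_*\colon\I_X/\I_X^3\to\I_Y/\I_Y^3$ is equivariant for these. Consider
\[
\delta:=f_*\circ s_X\circ f^*-d\,s_Y\colon\ H_Y\longrightarrow\I_Y/\I_Y^3.
\]
Modulo $\I_Y^2$ this is $f_*f^*-d=0$, so $\delta\in\Hom(H_Y,Q_Y)$. Every $\sigma\in\Gamma$ commutes with $f_*$ and $f^*$, and therefore
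\begin{equation}\label{eq:coboundary}
f_\sharp\bigl(c_X(\sigma)\bigr)-d\,c_Y(\sigma)=\sigma\circ\delta\circ\sigma^{-1}-\delta.
\end{equation}
The right side is a coboundary, which proves the first formula.

Since $\Nm$ commutes with $[-1]$, equation \eqref{eq:cycles} shows that it pushes the Ceresa cycle of $(X,x)$ forward to $d$ times that of $(Y,y)$. The $\ell$-adic Abel--Jacobi map commutes with pushforward along morphisms of smooth projective varieties (a case of its functoriality for correspondences; see \cite[Proposition 1.9]{BST}). So $\bigwedge^3f_*$ sends $\mu(X,x)$ to $d\,\mu(Y,y)$, and the second formula follows.
\end{proof}

\section{Curves with torsion Johnson and Ceresa classes}\label{sec:torsion}

\subsection{Summing over automorphisms}

\begin{prop}\label{prop:average}
Let $X$ and $Y$ be curves of genus at least $3$ over $K$, and let $f\colon X_{\bar K}\to Y_{\bar K}$ be a finite morphism, possibly the identity. Suppose that $(H_X^{\otimes3})^G=0$ for some subgroup $G\subset\Aut(X_{\bar K})$. Then $J(Y)$ and $\nu(Y)$ are torsion.
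\end{prop}

\begin{proof}
For a finite extension $L/K$, restriction followed by corestriction is multiplication by $[L:K]$. We may therefore enlarge $K$ so that $f$, the elements of $G$, and a point of $X$ are defined over it.

For $\tau\in G$ we have $\tau^*=\tau_*^{-1}$, so the maps $\tau_\sharp$ give the natural action of $G$ on $A_X$ and $B_X$. As $G$-modules, both are quotients of $H_X^{\otimes3}$. This is clear for $B_X$. The module $A_X$ is a quotient of $H_X^\vee\otimes H_X\otimes H_X$, and the Weil pairing gives a $G$-isomorphism $H_X^\vee\cong H_X$.

The operator $\sum_{\tau\in G}\tau$ maps $H_X^{\otimes3}$ into its invariants. It is thus zero on $H_X^{\otimes3}$, and hence on $A_X$ and $B_X$. Applying Proposition \ref{prop:push} to $f$ and to each $\tau$, we find
\[
|G|\deg(f)\,J(Y)=f_\sharp\bigl(|G|\,J(X)\bigr)=f_\sharp\Bigl(\sum_{\tau\in G}\tau_\sharp J(X)\Bigr)=0.
\]
The same equalities hold with $\nu$ in place of $J$.
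\end{proof}

\subsection{The Fricke--Macbeath curve}
From now on, $C$ is as in Theorem \ref{thm:main}, points are $\bar K$-points, and
\[
G=\Aut(C_{\bar K})\cong\PSL_2(8)=\PGL_2(\F_8),\qquad|G|=504.
\]
For each of $p=2,3,7$, the subgroups of order $p$ in $G$ form a single conjugacy class. Their number $n_p$ can be seen from the action on the projective line (see \cite[Kapitel II, \S8]{Huppert}):
\begin{itemize}
\item An involution fixes exactly one of the nine points of $\PP^1(\F_8)$, and those fixing $\infty$ are the seven non-trivial translations. So $n_2=9\cdot7=63$.
\item Taking fixed points matches the subgroups of order $3$ with the pairs of conjugate elements of $\F_{64}\setminus\F_8$. So $n_3=56/2=28$.
\item It matches the subgroups of order $7$ with the pairs of points of $\PP^1(\F_8)$. So $n_7=\binom92=36$.
\end{itemize}
Thus $G$ has $63$, $56$, and $216$ elements of order $2$, $3$, and $7$, and $168$ other non-trivial elements.

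\begin{lemma}\label{lem:fixed}
An element of $G$ of order $2$, $3$, or $7$ has respectively $4$, $6$, or $2$ fixed points on $C$. The other non-trivial elements have none.
\end{lemma}

\begin{proof}
The order $504=84(7-1)$ attains Hurwitz's bound. As always in that case \cite{Hurwitz}, the Riemann--Hurwitz formula forces $C_{\bar K}\to C_{\bar K}/G$ to have exactly three branch points, with indices $2$, $3$, $7$. So every non-trivial stabilizer has order $p\in\{2,3,7\}$, and exactly $504/p$ points have a stabilizer of order $p$. These points are shared equally among $n_p$ conjugate subgroups, each of which therefore fixes $252/63=4$, $168/28=6$, or $72/36=2$ points.
\end{proof}

\begin{prop}\label{prop:FM}
If $Y/K$ is a curve of genus at least $3$ dominated by $C$, for instance $C$ itself, then $J(Y)$ and $\nu(Y)$ are torsion.
\end{prop}

\begin{proof}
The module $H_C$ is free of rank $14$, and by the Lefschetz formula an element $\tau\neq1$ of $G$ has trace $2-|\Fix(\tau)|$ on it. The rank of $(H_C^{\otimes3})^G$ is the average of the cubes of the traces. Lemma \ref{lem:fixed} gives
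\begin{align*}
504\cdot\rank\,(H_C^{\otimes3})^G&=14^3+63\cdot(-2)^3+56\cdot(-4)^3+216\cdot0^3+168\cdot2^3\\
&=2744-504-3584+1344=0.
\end{align*}
As $H_C^{\otimes3}$ is torsion-free, its invariants vanish, and Proposition \ref{prop:average} applies.
\end{proof}

\subsection{The quotient by an involution}\label{sec:quotient}
Together with Proposition \ref{prop:FM}, the following completes the proof of Theorem \ref{thm:main}.

\begin{prop}\label{prop:quotient}
For every involution $\iota$ of $C$, the curve $C/\iota$ has genus $3$ and is not hyperelliptic, even over $\bar K$.
\end{prop}

In characteristic zero, a finite group of automorphisms of a curve which fixes a point acts faithfully on the tangent line there, and so is cyclic. We will use this fact three times, in the following form:
\begin{equation}\label{eq:star}
\text{\emph{distinct commuting involutions of a curve have no common fixed point.}}\tag{$*$}
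\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:quotient}]
We may assume $K=\bar K$. Since $\iota$ has four fixed points, the Riemann--Hurwitz formula reads $12=2(2g(C/\iota)-2)+4$. So the genus is $3$.

Let $E\cong(\Z/2)^3$ be the group of translations in $G$, written multiplicatively. By \eqref{eq:star}, the four fixed points of each $a\in E\setminus\{1\}$ have stabilizer $\langle a\rangle$ in $E$. They therefore form one $E$-orbit, which is a point $p_a\in C/E$, and the seven points $p_a$ are distinct. Now $12=8(2g(C/E)-2)+7\cdot4$, so $C/E\cong\PP^1$.

Suppose that $C/\iota$ is hyperelliptic. All involutions in $G$ are conjugate, so $C/a$ is hyperelliptic for every $a\in E\setminus\{1\}$. Its hyperelliptic involution $w_a$ is central in $\Aut(C/a)$. In particular it commutes with $E/\langle a\rangle$, and so descends to an automorphism $h_a$ of $C/E$ with $h_a^2=1$. We claim that
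\begin{equation}\label{eq:swap}
h_a(p_b)=p_{ab}\qquad\text{for all }b\in E\setminus\langle a\rangle.
\end{equation}

Indeed, the fixed points of such a $b$ on $C/a$ are the images of the points of $C$ fixed by $b$ or by $ab$. There are four of them: the two points over $p_b$ and the two points over $p_{ab}$. Since $w_a$ has eight fixed points, it follows that $w_a\notin E/\langle a\rangle$. Let $z\in C/a$ lie over $p_b$. Then $w_a(z)$ is also fixed by $b$, so it lies over $p_b$ or $p_{ab}$. If it lay over $p_b$, we would have $ew_a(z)=z$ for some $e\in E/\langle a\rangle$. The distinct commuting involutions $b$ and $ew_a$ of $C/a$ would then both fix $z$, contrary to \eqref{eq:star}. This proves \eqref{eq:swap}.

Let $a,b\in E\setminus\{1\}$ be distinct. By \eqref{eq:swap}, both $h_ah_b$ and $h_{ab}$ send $p_c$ to $p_{abc}$ for each of the four elements $c\in E\setminus\langle a,b\rangle$. Automorphisms of $\PP^1$ which agree at three points are equal, so $h_ah_b=h_{ab}$. Setting $h_1=1$, we obtain an action $a\mapsto h_a$ of $E$ on $\PP^1$, which is faithful by \eqref{eq:swap}. But $E$ then permutes the two fixed points of any one involution $h_a$, so a subgroup of order at least $4$ fixes them both. This contradicts \eqref{eq:star}.
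\end{proof}

\begin{remark}
The proof also bounds the orders. If $C(K)\neq\emptyset$ and all automorphisms of $C$ are defined over $K$, then for every $\ell$ the classes $J(C)$ and $\nu(C)$ are killed by $504$, and $J(C/\iota)$ and $\nu(C/\iota)$ are killed by $1008$.
\end{remark}

\end{document}
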